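# Global Gauge Fixing of Chern-Simons $N$-Extended Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local gauge condition for $N$-extended Poincaré supergravity in $2+1$ dimensions which is free of Gribov copies, for every $N$, off shell and for fields of any size. On $\mathbb R^3$ every gauge orbit meets it exactly once. On a compact manifold only the residual freedom of Maxwell theory is left, provided the spin connection is irreducible when there is no boundary. The Faddeev-Popov operator has no horizon, and the Batalin-Vilkovisky action keeps the local vector supersymmetry. For a general algebraic supergroup, we prove that a copy-free gauge exists if and only if the maximal compact subgroup is abelian.

## 1 Introduction

In three space-time dimensions, the dreibein, the spin connection and the gravitini are the components of a single connection, and the supergravity action is its Chern-Simons action [1, 2]. The gauge fixing of supergravity thereby becomes a problem of Yang-Mills type.

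Ney, Piguet and Spalenza [3] treated this problem for the $N$-extended Poincaré supergroup. They combined gauge transformations, diffeomorphisms and local vector supersymmetry in one Slavnov-Taylor identity, and obtained the Batalin-Vilkovisky action [4] in the Landau gauge. Other gauges and other Batalin-Vilkovisky or Faddeev-Popov treatments have appeared since [5, 6, 7]. As far as we know, none of these gauges has been shown to select one point on each orbit.

There is good reason to expect that none does. Gribov found copies in Yang-Mills theory [8]. Singer proved that they cannot be avoided for compact non-abelian groups on spheres [9], and his argument has been extended to other manifolds [10]. Copies are also known in Chern-Simons theory [11] and in the metric form of three-dimensional gravity [12].

We show here that Lorentzian supergravity escapes this obstruction. We construct a polynomial, first order gauge condition which is valid globally (Theorem 1), and we write the corresponding action. We then determine all the algebraic supergroups for which a global gauge exists (Theorem 2). This settles the question for the anti-de Sitter, de Sitter and Euclidean theories as well.

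Several ingredients are borrowed. On the Lorentz connection our condition is the maximal abelian gauge [13], which does have copies for $SU(2)$ [14]. The use of a maximal compact subgroup to fix a non-compact gauge symmetry is due to Bar-Natan and Witten [15], who worked perturbatively around a flat background. The condition on the boosts is the harmonic metric equation of Donaldson and Corlette [16]. Wu and Zhang [17] solved it for non-flat connections on closed manifolds, so that in this case the existence and uniqueness in our Proposition 2 follow from their theorem. The residual abelian freedom is the one studied in [18]. What is new, to our knowledge, is the complete gauge fixing of the superconnection and the classification.

Section 2 recalls the theory and its symmetries. Section 3 constructs the gauge and the gauge fixed action. Other supergroups are treated in Section 4, and Section 5 contains our conclusions.

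## 2 $N$-Extended Supergravity

The nonzero brackets of the gauge superalgebra $\mathfrak g$ are
$$
\begin{aligned}
&[J_a,J_b]=\epsilon_{abc}J^c, &&[J_a,P_b]=\epsilon_{abc}P^c,\\
&[J_a,Q^I_\alpha]=-\tfrac12(\gamma_a)_\alpha{}^\beta Q^I_\beta, &&[Q^I_\alpha,Q^J_\beta]=\delta^{IJ}(\gamma^a)_{\alpha\beta}P_a ,
\end{aligned}\tag{2.1}
$$
with $I=1,\dots,N$, $\epsilon_{012}=1$ and $\eta={\rm diag}(-,+,+)$. The Dirac matrices are real, with $\gamma_0$ antisymmetric and $\gamma_1,\gamma_2$ symmetric. The bosonic group is $G_0=SL(2,\mathbb R)\ltimes\mathbb R^3$.

We split $\mathfrak g=\mathfrak k\oplus\mathfrak p\oplus\mathfrak n$. Here $\mathfrak k$ is spanned by the rotation $J_0$, $\mathfrak p$ by the boosts $J_1,J_2$, and $\mathfrak n$ by the $P$'s and $Q$'s. The group $K=\exp\mathfrak k=SO(2)$ is maximal compact in $G_0$. The connection splits accordingly:
$$
A=\omega+\chi,\qquad \omega=a+\phi\in\mathfrak k\oplus\mathfrak p,\qquad \chi=e+\psi\in\mathfrak n .\tag{2.2}
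$$
Gauge transformations act by $A^g=g^{-1}Ag+g^{-1}dg$ and form a group $\mathcal G$.

We use three bilinear forms:

- $\langle\ ,\ \rangle$ is the invariant form on $\mathfrak g$ which defines the action [2, 3];
- $\eta$ is the Lorentz product on $\mathfrak k\oplus\mathfrak p$;
- $(\ ,\ )$ is the positive product, with norm $|\cdot|$, for which the generators are orthonormal.

The last one is not invariant, but by (2.1)
$$
{\rm ad}\,\mathfrak k\ \text{ is antisymmetric and }\ {\rm ad}\,\mathfrak p\ \text{ is symmetric for }(\ ,\ ).\tag{2.3}
$$

The components of fields and gauge parameters take values in an arbitrary finitely generated Grassmann algebra, with the parity required by their statistics. Let $\mathcal I$ be its ideal of nilpotent elements. The *body* of a field is its value modulo $\mathcal I$. A field is *real* if it equals its body, in which case $\psi=0$.

Space-time $M$ is connected and oriented, and carries a Riemannian background metric. We consider three cases.

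- **(a)** $M=\mathbb R^3$ with the flat metric, $A=O(r^{-1-\delta})$ and $g-1=O(r^{-\delta})$, for a fixed $0<\delta<1$. Each derivative improves the decay by one power of $r$.
- **(b)** $M$ is compact with nonempty boundary, and $g=1$ on $\partial M$.
- **(c)** $M$ is closed.

All fields are smooth and carry the $C^\infty$ topology, weighted in case (a). Any $G_0$-bundle reduces to $K$. We fix such a reduction and a reference $K$-connection $a_0$, with $a_0=0$ for a trivial bundle.

We write $\nabla$ for the Levi-Civita derivative twisted by $a$, and $\Delta=\nabla^\mu\nabla_\mu$ on functions. The Lorentz covariant derivative and its adjoint are
$$
D_\mu\lambda=\nabla_\mu\lambda+[\phi_\mu,\lambda],\qquad D^\dagger\beta=-\nabla^\mu\beta_\mu+[\phi^\mu,\beta_\mu].\tag{2.4}
$$

A real $\omega$ is called *irreducible* if $D$ preserves no line sub-bundle of $\mathfrak k\oplus\mathfrak p$. This condition is open for the uniform norm, since a limit of lines invariant under parallel transport is invariant. It is also dense, since it holds as soon as the curvature components span the Lorentz algebra at one point.

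For irreducible $\omega$ there is no nonzero parallel section of $\mathfrak g$. Indeed, a parallel vector, or the square of a parallel spinor, would span an invariant line.

### 2.1 Diffeomorphisms and Vector SUSY

Here and in Section 3.6 we take $\partial M=\emptyset$ and a trivial bundle. Let $C$ be the ghost, and $A^*,C^*$ the antifields. Let $\xi$ and $v$ be the external ghosts of diffeomorphisms and of vector supersymmetry, with compact support. The minimal action of [3] is
$$
\begin{aligned}
S_{\min}=\int\Big(&-\tfrac12\langle A,dA+\tfrac23A^2\rangle+\langle A^*,-dC-[A,C]+\mathcal L_\xi A\rangle\\
&+\langle C^*,-C^2+\mathcal L_\xi C-i_vA\rangle-\tfrac12\langle A^*,i_vA^*\rangle\Big).
\end{aligned}\tag{2.5}
$$
It is shown there to satisfy the Slavnov-Taylor identity
$$
\int\Big(\sum_{\varphi=A,C}\frac{\delta S}{\delta\varphi^*}\frac{\delta S}{\delta\varphi}+(\xi^2+v)\frac{\delta S}{\delta\xi}+[\xi,v]\frac{\delta S}{\delta v}\Big)=0.\tag{2.6}
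$$
Since $\xi$ and $v$ are external, the group to be fixed is $\mathcal G$.

## 3 Gauge Fixing

Let $\mathcal U$ be a gauge invariant set of connections. By a *Gribov-free gauge* on $\mathcal U$ we mean a subset $\mathcal S\subset\mathcal U$ and a residual group $H\subset\mathcal G$, whose body is a finite-dimensional Lie group in the induced topology, such that:

- **(G1)** for every $A\in\mathcal U$ there is a $g$ with $A^g\in\mathcal S$, and locally in $A$ one can choose $g$ continuously;
- **(G2)** for $A\in\mathcal S$, one has $A^g\in\mathcal S$ if and only if $g\in H$.

The Landau gauge of Maxwell theory is the basic example.

### 3.1 Copies in the Landau Gauge

The condition $d*A=0$ used in [3] does not have these properties. On the flat torus $(\mathbb R/2\pi\mathbb Z)^3$ take $\psi=0$ and
$$
\omega=J_1dx^1+J_2dx^2+J_0dx^3,\qquad e=P_1dx^1+P_2dx^2+P_0dx^3 .
$$
This $\omega$ is irreducible. The local translation $\lambda=\cos x^3P_1-\sin x^3P_2$ gives
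$$
D\lambda=(\sin x^3\,dx^1+\cos x^3\,dx^2)P_0,\tag{3.1}
$$
which is divergence free. Hence the fields $(\omega,e+tD\lambda)$, $t\in\mathbb R$, are gauge equivalent and all satisfy the Landau condition. Their dreibeins are invertible, and for $t\ne0$ they are not rigid transforms of $(\omega,e)$.

### 3.2 The Gauge Condition

We impose instead $F(A)=0$, where $F$ has the components
$$
\begin{aligned}
F_{\mathfrak k}&=\nabla^\mu(a-a_0)_\mu,\\
F_{\mathfrak p}&=\nabla^\mu\phi_\mu,\\
F_{\mathfrak n}&=\nabla^\mu\chi_\mu-[\phi^\mu,\chi_\mu]=-D^\dagger\chi .
\end{aligned}\tag{3.2}
$$
These expressions are quadratic in the fields, and they preserve the rigid $SO(N)$ symmetry. Both $F_{\mathfrak p}$ and $F_{\mathfrak n}$ are covariant under $K$-valued gauge transformations. The conditions are therefore preserved by
$$
H=\{h\in\mathcal G:\ h\text{ is $K$-valued and }d*(h^{-1}dh)=0\}.\tag{3.3}
$$
Multiplying $h$ by $\exp(\theta J_0)$ adds $\Delta\theta$ to the divergence of $h^{-1}dh$. Each homotopy class of circle-valued maps thus contains one element of $H$, up to a constant in case (c). Consequently
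$$
H=\{1\}\ \ \text{(a)},\qquad H\cong H^1(M,\partial M;\mathbb Z)\ \ \text{(b)},\qquad H\cong U(1)\times H^1(M;\mathbb Z)\ \ \text{(c)}.\tag{3.4}
$$

**Theorem 1.** *Let $N$ be arbitrary. In cases* (a) *and* (b) *let $\mathcal U$ consist of all connections. In case* (c) *let it consist of those for which the body of $\omega$ is irreducible. Then $\mathcal S=\{A\in\mathcal U:F(A)=0\}$ is a Gribov-free gauge with residual group* (3.4).

*In cases* (a) *and* (b) *the Faddeev-Popov operator is invertible at every point of $\mathcal S$. In case* (c) *its kernel and cokernel consist of the constant multiples of $J_0$.*

In particular, on $\mathbb R^3$ or on a ball, each orbit meets $\mathcal S$ exactly once. No field equation and no smallness condition is assumed. The proof occupies the next three subsections.

### 3.3 The Faddeev-Popov Operator

We work in Hölder spaces $C^{m,\alpha}$. In case (b) gauge parameters vanish on $\partial M$. In case (a) they have weight $r^{-\delta}$, and the gauge conditions have weight $r^{-2-\delta}$. In both cases $\Delta:C^{m+2,\alpha}\to C^{m,\alpha}$ is an isomorphism [19, 20].

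**Lemma 1.** *Let $\omega\in\mathcal U$ be real, with $F_{\mathfrak p}=0$. Then*
$$
L\equiv D^\dagger D=-\nabla^\mu\nabla_\mu+{\rm ad}\,\phi^\mu\,{\rm ad}\,\phi_\mu\tag{3.5}
$$
*preserves $\mathfrak k$, $\mathfrak p$ and the $P$ and $Q$ subspaces, and is an isomorphism $C^{m+2,\alpha}\to C^{m,\alpha}$.*

*Proof.* Expanding (2.4) gives (3.5) plus the term $-{\rm ad}\,F_{\mathfrak p}$, which vanishes. The invariance of the four subspaces follows.

If $L\lambda=0$, then (2.3) gives
$$
\tfrac12\Delta|\lambda|^2=|\nabla\lambda|^2+|[\phi,\lambda]|^2 .
$$
In cases (a) and (b) the maximum principle gives $\lambda=0$. In case (c), integration gives $D\lambda=0$, hence $\lambda=0$ by irreducibility.

Finally $L$ has index zero. In cases (b) and (c) it is a self-adjoint operator of Laplace type, and in case (a) it is a compact perturbation of $-\Delta$. ∎

For $SU(2)$ the last term of (3.5) appears with the opposite sign, and this produces the horizon of the maximal abelian gauge [14].

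Define $\mathcal M\lambda=-\delta_\lambda F$, where $\delta_\lambda A=d\lambda+[A,\lambda]$. A boost acts by $\delta a=[\phi,\lambda_{\mathfrak p}]$ and $\delta\phi=\nabla\lambda_{\mathfrak p}$. On $\mathcal S$, a rotation changes only $F_{\mathfrak k}$, by covariance. Therefore, on $\mathcal S$,
$$
\begin{aligned}
(\mathcal M\lambda)_{\mathfrak p}&=L\lambda_{\mathfrak p},\\
(\mathcal M\lambda)_{\mathfrak k}&=-\Delta\lambda_{\mathfrak k}-\nabla^\mu[\phi_\mu,\lambda_{\mathfrak p}],\\
(\mathcal M\lambda)_Q&=L\lambda_Q+(\text{terms in }\lambda_{\mathfrak p}),\\
(\mathcal M\lambda)_P&=L\lambda_P+(\text{terms in }\lambda_{\mathfrak p},\lambda_Q).
\end{aligned}\tag{3.6}
$$
This system is triangular. For real $A$, Lemma 1 gives the second assertion of Theorem 1. For general $A$ the operator differs from its body by a nilpotent term. In case (c), constant rotations remain zero modes and $(\mathcal M\lambda)_{\mathfrak k}$ remains a divergence. The assertion thus holds on all of $\mathcal S$.

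### 3.4 The Boosts

Only the condition $F_{\mathfrak p}=0$ leads to a nonlinear problem.

**Proposition 2.** *For every real $\omega\in\mathcal U$ there is exactly one $\mathfrak p$-valued gauge parameter $\lambda$ such that $\omega^{\exp\lambda}$ satisfies $F_{\mathfrak p}=0$. It depends continuously on $\omega$.*

We need the three cases and the continuity, so we give a full proof. Its estimates are modelled on those of [17, 21]. Below, $c$ denotes constants that are uniform as $\omega$ runs through a convergent sequence in $\mathcal U$.

**Step 1: uniqueness.** Put $\omega_s=\omega^{\exp(s\lambda)}$, $F_s=F_{\mathfrak p}(\omega_s)$ and $\rho=|\lambda|$. From $\dot a_s=[\phi_s,\lambda]$ and $\dot\phi_s=\nabla_s\lambda$ we get
$$
\dot F_s=\nabla_s^\mu\nabla_{s\mu}\lambda-[\phi_s^\mu,[\phi_{s\mu},\lambda]] .
$$
Take the product with $\lambda$ and integrate over $s$. This gives the pointwise identity
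$$
\tfrac12\Delta\rho^2=\int_0^1|D_s\lambda|^2ds+(\lambda,F_1-F_0).\tag{3.7}
$$
If $F_0=F_1=0$, the argument of Lemma 1 gives $\lambda=0$.

Every Lorentz gauge transformation is uniquely of the form $e^\lambda\kappa$ with $\kappa$ $K$-valued, and $F_{\mathfrak p}$ is $K$-covariant. Two points of an orbit with $F_{\mathfrak p}=0$ therefore differ by a $K$-valued transformation. This proves uniqueness.

From now on suppose $F_1=0$. Since $|D_s\lambda|\ge|\nabla_s\lambda|\ge|d\rho|$, equation (3.7) yields
$$
\Delta\rho\ge-|F_0|\qquad\text{where }\rho>0.\tag{3.8}
$$
In case (c), the function $E(s)=\int|\phi_s|^2$ has $E'(s)=-2\int(F_s,\lambda)$ and $E''(s)=2\int|D_s\lambda|^2$. It is convex and stationary at $s=1$, so
$$
\int|\phi_1|^2\le\int|\phi_0|^2\le c.\tag{3.9}
$$

It is convenient to encode $\lambda$ in the unit timelike vector $u={\rm Ad}(e^\lambda)J_0$, whose $J_0$ component is $f=\cosh\rho$. We have
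$$
D_1^\mu D_{1\mu}J_0=[F_1,J_0]+|\phi_1|^2J_0 .
$$
By gauge covariance, $F_1=0$ is therefore equivalent to
$$
D^\mu D_\mu u=q\,u,\qquad q=\eta(D^\mu u,D_\mu u)=|\phi_1|^2,\tag{3.10}
$$
where $D$ is the derivative of the original $\omega$.

A vector $X$ with $\eta(X,u)=0$ satisfies $|X|^2\le2f^2\eta(X,X)$ and $\eta(X,J_0)^2\le\sinh^2\!\rho\;\eta(X,X)$. Differentiating $f=-\eta(u,J_0)$, we obtain
$$
|Du|\le f\sqrt{2q},\qquad |d\rho|\le\sqrt q+|\phi_0| .\tag{3.11}
$$

**Step 2: a bound on $\rho$.** In case (b), let $y$ solve $\Delta y=-c$ with $y|_{\partial M}=0$, where $c>\sup|F_0|$. By (3.8), $\rho-y$ has no positive maximum. Hence $\rho\le y$. This bounds $\rho$ on $M$, and it bounds $Du$ on $\partial M$.

In case (a), the same argument with $\Delta y=-c(1+r^2)^{-1-\delta/2}$ gives $\rho=O(r^{-\delta})$ uniformly.

In case (c), suppose that $\omega_j\to\omega$ with $\omega$ irreducible, while $\sup\rho_j\to\infty$. By (3.8), the smooth function $w_j=\sqrt{1+\rho_j^2}$ satisfies $\Delta w_j\ge-c$ everywhere, since the zeros of $\rho_j$ are minima of $w_j$. Green's formula then bounds $\sup w_j$ by the mean of $w_j$ plus a constant. The mean therefore diverges.

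By (3.9), (3.11) and the Poincaré inequality, $w_j$ minus its mean is bounded in $L^2$. Thus $\rho_j\to\infty$ in measure, and $1/f_j\to0$ in $L^2$.

Put $\sigma_j=u_j/f_j$. These sections are uniformly bounded, and by (3.9) and (3.11) they are bounded in $W^{1,2}$. The vector $[u,D_\mu u]$ is $\eta$-orthogonal to $u$ and has the same Lorentz length as $D_\mu u$. Hence
$$
|[\sigma_j,D\sigma_j]|\le\sqrt{2q_j}/f_j\longrightarrow0\quad\text{in }L^1 ,
$$
where $D$ is taken with respect to $\omega_j$. A subsequence converges, weakly in $W^{1,2}$ and strongly in $L^2$, to a bounded section $\sigma$ with $\eta(\sigma,J_0)=-1$ and $[\sigma,D\sigma]=0$.

A nonzero element of $sl(2,\mathbb R)$ commutes only with its multiples, so $D\sigma$ is proportional to $\sigma$. Differentiating $\eta(\sigma,J_0)=-1$ determines the coefficient:
$$
D\sigma=\eta(\sigma,DJ_0)\,\sigma .
$$
This equation shows that $\sigma$ is Lipschitz and, by iteration, smooth. It spans an invariant line, which contradicts irreducibility. So $\rho$ is bounded.

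**Step 3: bounds on the derivatives.** Commuting derivatives and using (3.10), we find
$$
\tfrac12\Delta q=\eta(D^\nu D^\mu u,D_\nu D_\mu u)+q^2+\text{curvature terms}.
$$
The curvature terms are bounded by $c(q+1)$, because $u$ is bounded. The component of $D_\nu D_\mu u$ along $u$ is $\eta(D_\nu u,D_\mu u)\,u$, and the remainder is spacelike. The first term is therefore at least $-q^2$. We also have
$$
\Delta f=qf-2\eta(D^\mu u,D_\mu J_0)-\eta(u,D^\mu D_\mu J_0).
$$
Altogether,
$$
\Delta q\ge-c(q+1),\qquad \Delta f\ge\tfrac12q-c.\tag{3.12}
$$

For a large constant $b$ we get $\Delta(q+bf)\ge q-c$. If $M$ is compact, this bounds $q$ at an interior maximum of $q+bf$, while Step 2 bounds it on the boundary. Hence $q\le c$. The $L^p$ and Schauder estimates [19] applied to (3.10) now bound $u$ in every $C^m$.

In case (a), rescale the ball of radius $R/2$ around a point with $r=R\ge2$ to unit size. The rescaled $\omega$ is $O(R^{-\delta})$ in every $C^m$. Integrating the second inequality of (3.12) against a cutoff bounds $\int q$ on a smaller ball. The first inequality and the mean value inequality then bound $\sup q$. As before, $u$ is bounded in every $C^m$ on a smaller ball.

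The $\mathfrak p$ component of (3.10) now reads $\Delta u_{\mathfrak p}-qu_{\mathfrak p}=O(R^{-\delta})$ in every $C^m$. Moreover $|u_{\mathfrak p}|=O(R^{-\delta})$ by Step 2. The linear Schauder estimate gives the required decay of all derivatives. The region $r\le2$ is treated in the same way, without rescaling.

**Step 4: existence.** Let $\mathcal T$ be the set of real $\omega\in\mathcal U$ for which a solution exists. By Steps 2 and 3, $\mathcal T$ is closed in $\mathcal U$.

At a solution, the linearized equation is $L\lambda=0$ on $\mathfrak p$. Lemma 1, the implicit function theorem and elliptic regularity show that $\mathcal T$ is open. Together with uniqueness, they also give the continuity of $\lambda$ in every Hölder norm.

It remains to join any $\omega\in\mathcal U$ to $\mathcal T$ by a path in $\mathcal U$. In cases (a) and (b) we take the segment from $\omega$ to $a_0$.

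In case (c), choose a $K$-connection $a'$ which vanishes in a trivialization near a point $x_0$. Choose coordinates centred at $x_0$ in which the volume form is $d^3x$ and the metric is standard at $x_0$. Let $X^1,X^2$ be compactly supported, divergence free vector fields on $\mathbb R^3$ whose curls at the origin are linearly independent. Put
$$
\beta_\varepsilon=\varepsilon^{1/2}\sum_{i=1,2}X^i_\mu(x/\varepsilon)\,dx^\mu J_i ,\tag{3.13}
$$
where the index is lowered with the background metric at $x$. Then $a'+\beta_\varepsilon$ satisfies $F_{\mathfrak p}=0$, and $\beta_\varepsilon\to0$ uniformly.

Let $\omega'$ range over a compact family. The curvature of $\omega'+\beta_\varepsilon$ at $x_0$, multiplied by $\varepsilon^{1/2}$, tends uniformly to a two-form whose values span $\mathfrak p$. The operators ${\rm ad}\,J_1$ and ${\rm ad}\,J_2$ have no common invariant line, and this property is open. All the $\omega'+\beta_\varepsilon$ are therefore irreducible for small $\varepsilon$.

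So the segment from $a'+\beta_\varepsilon$ to $\omega+\beta_\varepsilon$ lies in $\mathcal U$. The segment from $\omega+\beta_\varepsilon$ to $\omega$ does too, by openness in the uniform norm. This completes the proof of Proposition 2. ∎

### 3.5 Rotations, Translations and Supersymmetry

Let $A\in\mathcal U$ be real. We reach $\mathcal S$ by three successive transformations.

1. Proposition 2 gives a boost after which $F_{\mathfrak p}=0$.
2. A rotation $\exp(\theta J_0)$ with $\Delta\theta\,J_0=-F_{\mathfrak k}$ gives $F_{\mathfrak k}=0$ and preserves $F_{\mathfrak p}=0$. In case (c) the equation is solvable because $F_{\mathfrak k}$ is a divergence, and we take $\theta$ of zero mean.
3. A translation leaves $\omega$ unchanged and sends $e$ to $e+D\lambda_P$. By Lemma 1 we can solve $L\lambda_P=-D^\dagger e$.

Each step is continuous in $A$. This proves (G1) for real fields.

Suppose next that $A$ and $A^g$ lie in $\mathcal S$, and write $g=e^{\lambda_{\mathfrak p}}\kappa\,e^{\lambda_P}$. Proposition 2 gives $\lambda_{\mathfrak p}=0$. The condition $F_{\mathfrak k}=0$ then gives $\kappa\in H$. Finally $L\lambda_P=0$, so $\lambda_P=0$. This proves (G2) for real fields.

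Now let $A$ be Grassmann valued, with its body already in $\mathcal S$. Let $\mathcal M_0$ be the Faddeev-Popov operator of the body. For $\lambda$ with coefficients in $\mathcal I^j$, $j\geq1$,
$$
F(A^{\exp\lambda})\equiv F(A)-\mathcal M_0\lambda\pmod{\mathcal I^{j+1}}.\tag{3.14}
$$
If $F(A)\in\mathcal I^j$, we solve $\mathcal M_0\lambda=F(A)$ and obtain $F\in\mathcal I^{j+1}$. The cokernel in case (c) is no obstacle, since $F_{\mathfrak k}$ has zero mean identically. As $\mathcal I$ is nilpotent, we reach $\mathcal S$ in finitely many continuous steps.

Conversely, let $A$ and $A^g$ lie in $\mathcal S$. After multiplying $g$ by an element of $H$, we may assume $g=\exp\lambda$ with $\lambda\in\mathcal I^j$ and $j=1$. By (3.14), $\lambda$ lies in $\ker\mathcal M_0$ modulo $\mathcal I^{j+1}$. It is therefore zero or a constant rotation at this order, and the rotation can be absorbed in $H$. Induction on $j$ gives $g\in H$. Theorem 1 is proved. ∎

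### 3.6 The Gauge Fixed Action

We introduce an antighost $\bar C$ and a multiplier $B$, with $s\bar C=B$ and $sB=0$, and choose the gauge fermion
$$
\Psi=\int(\bar C,F(A))\,d{\rm vol}.\tag{3.15}
$$
Write its variation as $\delta\Psi=\int(Y^\mu,\delta A_\mu)\,d{\rm vol}$. From (3.2), the components of $Y$ along $J_0$, $J_i$ ($i=1,2$) and $\mathfrak n$ are
$$
\begin{aligned}
Y_0^\mu&=-\partial^\mu\bar C_0+(\bar C,[J_0,A^\mu]),\\
Y_i^\mu&=-\nabla^\mu\bar C_i-(\bar C,[J_i,\chi^\mu]),\\
Y_{\mathfrak n}^\mu&=-D^\mu\bar C_{\mathfrak n}.
\end{aligned}\tag{3.16}
$$
Let $\hat A^*=A^*+\delta\Psi/\delta A$, the shift being the two-form dual to $Y$. The total action is
$$
S=S_{\min}(A,C,\hat A^*,C^*,\xi,v)+\int(B,F(A))\,d{\rm vol}.\tag{3.17}
$$

It is obtained from $S_{\min}$, together with the standard term for the pair $(\bar C,B)$, by the canonical transformation generated by $\Psi$ [4]. This transformation preserves the antibracket. It also commutes with the last two terms of (2.6), because $\Psi$ contains neither $\xi$ nor $v$. Hence $S$ satisfies (2.6) with the additional term $B\,\delta S/\delta\bar C$. The diffeomorphism and vector supersymmetry identities of [3] are thus retained.

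The action is local and at most quartic in the dynamical fields. For vanishing external fields, its quadratic part is that of the Landau gauge, up to a linear relabelling of $\bar C$ and $B$. The equation of motion of $B$ is $F=0$, and the ghost operator on $\mathcal S$ is (3.6).

On a closed manifold, define the superdeterminant of $\mathcal M$ through the $\zeta$-regularized determinants of its diagonal blocks, with the constant mode omitted. Then
$$
{\rm sdet}'\mathcal M=\frac{\det'(-\Delta)\,\det L_{\mathfrak p}\,\det L_P}{(\det L_{1/2})^N},\tag{3.18}
$$
where $L_{1/2}$ acts on one spinor doublet. This is independent of $e$ and $\psi$. It is strictly positive at every real point of $\mathcal S$.

## 4 Other Gauge Supergroups

Let now $G$ be a Lie supergroup whose body $G_0$ is the identity component of a real linear algebraic group, acting rationally on the odd part $\mathfrak g_1$.

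By Mostow's theorems [22], $G_0=R\ltimes U$ with $R$ reductive and $U$ unipotent. There is a Cartan decomposition $R=\exp(\mathfrak p)K$, with $K$ maximal compact in $G_0$, and a positive product on $\mathfrak g$ obeying (2.3). We put $\mathfrak n=\mathfrak u\oplus\mathfrak g_1$ and decompose $A$ as in (2.2).

**Theorem 2.**

(i) *Suppose that $K$ is abelian. Then* (3.2) *is a Gribov-free gauge on all connections in cases* (a) *and* (b). *In case* (c) *it is Gribov-free on the connections whose body is irreducible in each simple factor of $R$ and for which $D$ has no nonzero parallel section in $\mathfrak n$.*

(ii) *Suppose that $K$ is not abelian. Let $\mathcal U$ contain all connections which agree with some fixed real $A_0$ outside some ball. Then $\mathcal U$ admits no Gribov-free gauge, local or not, with any finite-dimensional residual group.*

*In cases* (a) *and* (b), *therefore, a Gribov-free gauge on all connections exists if and only if $K$ is abelian.*

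### 4.1 Abelian Compact Subgroup

If $K$ is abelian, $R$ has no compact simple factor. In a non-compact simple factor, the compact subalgebra acts faithfully and irreducibly on its Cartan complement. Being abelian, it must be one-dimensional, with a two-dimensional complement. The Lie algebra of $R$ is thus a sum of copies of $sl(2,\mathbb R)$ and a centre. Let $\mathfrak z$ be the intersection of the centre with $\mathfrak p$.

We solve $F_{\mathfrak p}=0$ by applying Proposition 2 to each $sl(2,\mathbb R)$ factor and solving a Poisson equation in $\mathfrak z$. Poisson equations also give $F_{\mathfrak k}=0$. The remaining freedom in $R$ is the group (3.3), multiplied in case (c) by the constants in $\exp\mathfrak z$. It preserves $F_{\mathfrak n}=0$.

Let $\mathfrak u^{(j)}$ be the lower central series of $\mathfrak u$, and let $\mathfrak u_j$ be the orthogonal complement of $\mathfrak u^{(j+1)}$ in $\mathfrak u^{(j)}$. By (2.3), $D$ and $D^\dagger$ preserve each $\mathfrak u_j$. Every $U$-valued gauge transformation is uniquely a product $e^{\lambda_1}e^{\lambda_2}\cdots$ with $\lambda_j\in\mathfrak u_j$, and
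$$
\chi^{\exp\lambda_j}\equiv\chi+D\lambda_j\pmod{\mathfrak u^{(j+1)}}.
$$
The proof of Lemma 1 applies to $\mathfrak n$ under the hypotheses of (i). The condition $F_{\mathfrak n}=0$ therefore determines $\lambda_1,\lambda_2,\dots$ successively, uniquely and continuously.

At a real point of $\mathcal S$ the Faddeev-Popov operator is again triangular. We order first the boosts of the simple factors, then $\mathfrak k\oplus\mathfrak z$, and then the layers of the finite filtration $\mathfrak n\supset[\mathfrak u,\mathfrak n]\supset\cdots$. The diagonal blocks are $-\Delta$ on $\mathfrak k\oplus\mathfrak z$ and $L$ elsewhere.

The induction (3.14) now applies unchanged, with the constants in $\mathfrak k\oplus\mathfrak z$ as zero modes in case (c). This proves (i).

### 4.2 Non-Abelian Compact Subgroup

We refine Singer's argument [9] so as to allow a residual group, any manifold and any bundle. It suffices to consider real fields.

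**Lemma 3.** *Let $(\mathcal S,H)$ be a Gribov-free gauge on $\mathcal U$, let $A_0\in\mathcal U$, and let $\gamma:S^k\to\mathcal G$ be a based map. Suppose that the family $A_0^{\gamma(y)}$ extends continuously, within $\mathcal U$, to a family $A_y$ on the $(k+1)$-ball. Then the class of $\gamma$ in $\pi_k(\mathcal G)$ comes from a conjugate of $H$.*

*Proof.* By (G1) and (G2), the pairs $(y,g)$ with $A_y^g\in\mathcal S$ form a principal $H$-bundle over the ball. It therefore has a continuous section $g(y)$.

Choose $g_0$ with $A_0^{g_0}\in\mathcal S$. On the sphere, (G2) gives $\gamma(y)g(y)=g_0h(y)$ with $h(y)\in H$. Contracting $g(y)$ over the ball and normalizing at the base point $y_0$, we find that $\gamma$ is homotopic to $g_0\,h(y)h(y_0)^{-1}g_0^{-1}$. ∎

We use two results of Serre [23].

- For every sufficiently large prime $\ell$, the $\ell$-primary homotopy of a compact simply connected simple Lie group is that of a fixed product of odd spheres, one of which is $S^3$.
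- The groups $\pi_j(S^{2d-1})$ are finite for $j>2d-1$, and their first $\ell$-torsion is a $\mathbb Z_\ell$ in degree $2d+2\ell-4$.

Suppose that a Gribov-free gauge exists, with residual group $H$. Choose $\ell$ large enough for both $G_0$ and $H$, and put $k=2\ell-3$. Then $\pi_k(H)$, $\pi_{2\ell-2}(G_0)$ and $\pi_{2\ell-1}(G_0)$ are finite of order prime to $\ell$. Since $K$ is not abelian, $\pi_{2\ell}(G_0)$ contains an element $\alpha$ of order $\ell$.

As $2\ell=k+3$, we may represent $\alpha$ by a $k$-sphere $\gamma$ of gauge transformations supported in the given ball. The connections $(1-t)A_0+tA_0^{\gamma(y)}$ agree with $A_0$ outside the ball, so Lemma 3 applies. The class of $\gamma$ thus has order prime to $\ell$.

We now show that it has order $\ell$ in the group $\Gamma$ of continuous gauge transformations, which is a contradiction. In case (a) this is immediate, since $\pi_k(\Gamma)=\pi_{k+3}(G_0)$.

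Otherwise, triangulate $M$, and shrink the ball so that it lies in one simplex. Let $\Gamma_j\subset\Gamma$ consist of the transformations equal to $1$ on the $j$-skeleton, with $\Gamma_{-1}=\Gamma$. Restriction to the $j$-simplices gives, for $i\ge1$,
$$
\pi_i(\Gamma_{j-1}/\Gamma_j)=C^j(M,\partial M;\pi_{i+j}(G_0)).
$$
The coefficients are untwisted, because $G_0$ is connected.

In the exact sequence of $\Gamma_2\subset\Gamma_1$, the connecting map $\pi_{k+1}(\Gamma_1/\Gamma_2)\to\pi_k(\Gamma_2)$ is the simplicial coboundary, up to sign. Its cokernel is $H^3(M,\partial M;\pi_{2\ell}(G_0))=\pi_{2\ell}(G_0)$, and this injects into $\pi_k(\Gamma_1)$. So $\gamma$ has order $\ell$ in $\pi_k(\Gamma_1)$.

The kernel of $\pi_k(\Gamma_1)\to\pi_k(\Gamma)$ is a quotient of $\pi_{k+1}(\Gamma/\Gamma_1)$. That group is built from finitely many copies of $\pi_{2\ell-2}(G_0)$ and $\pi_{2\ell-1}(G_0)$, so its order is prime to $\ell$. Hence $\gamma$ still has order $\ell$ in $\pi_k(\Gamma)$. This proves (ii). ∎

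### 4.3 Consequences

For the usual three-dimensional theories, Theorem 2 gives the following.

| Theory | $K$ | Gribov-free gauge |
|---|---|---|
| Poincaré, rigid $SO(N)$ | $SO(2)$ | for every $N$ |
| Anti-de Sitter, $OSp(N_+\vert2)\times OSp(N_-\vert2)$ | $SO(2)^2\times SO(N_+)\times SO(N_-)$ | exactly when $N_\pm\le2$ |
| De Sitter, Euclidean or conformal | non-abelian | never |

In the anti-de Sitter theory on a closed manifold, the condition on parallel sections is automatic. A parallel multiplet of spinors $\zeta^I$ would give the nonzero parallel vector $\sum_I\zeta^I\otimes\zeta^I$.

The two restrictions in Theorem 1 are forced by the problem.

First, the residual group cannot be made smaller. The hypothesis of Lemma 3 holds for every $\gamma$, by convexity in cases (a) and (b), and by adding (3.13) to a linear contraction in case (c). Any residual group must therefore carry all of $\pi_0(\mathcal G)$ and $\pi_1(\mathcal G)$. Since $G_0$ retracts onto a circle, these are exactly the groups carried by (3.4).

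Second, let $M$ be closed with $H^1(M;\mathbb Z)\ne0$, and let the bundle be trivial. Then no Gribov-free gauge covers all connections. If one did, we could arrange by conjugation that $A=0$ lies in $\mathcal S$. The group $H$ would then contain the rigid Lorentz transformations and, by Lemma 3, some $h$ with non-constant Lorentz part.

The Lorentz part of the Lie algebra of $H$ would be $sl(2,\mathbb R)\otimes\mathcal R$, with $\mathcal R$ a finite-dimensional algebra of continuous functions on $M$. Since $M$ is connected, $\mathcal R$ contains only constants. But this Lie algebra also contains ${\rm Ad}(h)\,sl(2,\mathbb R)$, which is not constant.

## 5 Conclusion

We have replaced the Landau gauge of [3] by a local gauge which is valid on whole orbits, for every $N$. The Slavnov-Taylor identity with diffeomorphisms and vector supersymmetry is unchanged, as are the free propagators. The construction works because the boosts parametrize a space of negative curvature, the rotations are abelian, and the remaining generators are fixed by linear equations. By Theorem 2, $SL(2,\mathbb R)$ is, up to coverings, the only simple algebraic group for which a global gauge of any kind exists.

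Our results concern the configuration space and the classical gauge fixed action. We have not constructed a functional measure, nor studied the renormalization of (3.17). As usual in the Chern-Simons formulation, degenerate dreibeins are allowed, and the representative in $\mathcal S$ may be one of them. A natural next step is to study the quantum theory in this gauge, where no restriction to a Gribov region is needed.
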